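\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,dsfont,enumerate,fullpage}

\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\sK}{\mathcal K}
\newcommand{\sU}{\mathcal U}
\newcommand{\USC}{\mathsf{USC}_0}
\newcommand{\ind}{\mathds{1}}
\newcommand{\eqd}{\overset{d}{\sim}}
\newcommand{\Prob}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\carrier}{\mathbb E}
\newcommand{\cl}[1]{\overline{#1}}
\let\phi\varphi

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[LePage series via fractional moments]{The LePage series of a max-stable\\ random sup-measure via fractional moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Molchanov and Strokorb proved that every max-stable random
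  sup-measure is the maximum of a LePage series. We give an elementary
  proof, in which the spectral measure is obtained by reweighting the
  law of the sup-measure itself with a power $p<1$ and letting $p$
  tend to one. Neither infinite divisibility nor the spectral
  representation of max-stable vectors is needed. We also give short
  proofs of the characterisations of Choquet random sup-measures and
  of tail dependence functionals.
\end{abstract}

\maketitle

\section{Introduction}

The suprema of an upper semicontinuous process over compact sets form
a random sup-measure \cite{nor86,ver97}. Molchanov and Strokorb
\cite{ms16} developed the theory of max-stable random sup-measures on
locally compact spaces. Their central result \cite[Th.~4.1]{ms16} is
the \emph{LePage representation}: each such sup-measure $X$ is
distributed as $\bigvee_i\Gamma_i^{-1}Y_i$, where the $\Gamma_i$ are
Poisson points and the $Y_i$ are i.i.d.\ random sup-measures. Earlier
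versions concern max-stable sequences and stochastically continuous
processes \cite{dehaan84}, and upper semicontinuous processes on
compact spaces \cite{rr91}.

The proof in \cite{ms16} obtains a L\'evy measure from Norberg's
representation of max-infinitely divisible sup-measures
\cite[Th.~5.1]{nor86}. It derives the homogeneity of this measure from
the theory of stable laws on cones \cite[Th.~6.1]{dmz08}, and then
factorises it in polar coordinates by the method of \cite{dehaan84}.
Subsequent work on polar decompositions, such as \cite{em18,dhs18},
treats the last step in other settings, again starting from a L\'evy
or tail measure.

The purpose of this note is to dispense with the L\'evy measure
altogether. Two unit Fr\'echet variables differ in law only by a
constant factor, and this factor can be read off from their moments of
any order $p<1$. A change of measure therefore gives the required
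representation with $p$th moments in place of means, and it remains to
let $p\uparrow1$. Beyond basic measure theory and the marking of a
Poisson process, the proof uses a single fact: every sequence of
probability measures on a compact metric space has a weakly convergent
subsequence.

Passing to the limit in moments of order below the stability index is
a classical way to find the spectral measure of a sum-stable vector,
see Ledoux and Talagrand \cite[Ch.~5]{lt91}, and we borrow the idea
from there. The weighted supremum used as a radius is taken from
\cite{dehaan84,ms16}. What is added here is that these two devices,
applied on a compact set of maxitive set-functions, yield the whole
theorem. Changes of measure are also familiar for max-stable processes
\cite{has18}, where they act on a spectral process that is already
given.

Section~\ref{sec:prelim} fixes the notation and shows how to
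\emph{extend} a maxitive function from a countable base to a
sup-measure. Section~\ref{sec:series} proves the \emph{series
  representation}. The last two sections are complements.
Section~\ref{sec:crsm} deduces the description of \emph{Choquet random
  sup-measures} and their \emph{dominance property}. For these,
\cite{ms16} uses Schmeidler's theorem, the uniqueness of the L\'evy
measure and duality for capacities, none of which is needed below.
Section~\ref{sec:tdf} recovers the characterisation of \emph{tail
  dependence functionals}.

\section{Sup-measures and Fr\'echet variables}
\label{sec:prelim}

Throughout, $\carrier$ is a locally compact second countable Hausdorff
space and $\sK$ is the family of its compact subsets. We write $\USC$
for the family of bounded upper semicontinuous functions
$f:\carrier\to\R_+=[0,\infty)$ that vanish outside a compact set. A
\emph{step-function} is a function $\bigvee_{i=1}^m u_i\ind_{K_i}$
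with $u_i\geq0$ and $K_i\in\sK$.

\medskip
\paragraph{\textbf{\upshape Extremal integrals.}}

As in \cite{ms16}, sup-measures are finite on compact sets. Thus, a
\emph{sup-measure} is a set-function $\phi(A)=\sup_{x\in A}\phi(x)$,
with $\phi(\emptyset)=0$, generated by an upper semicontinuous
function $\phi:\carrier\to\R_+$, and we use the same letter for both.
It is \emph{non-trivial} if it is not identically zero. The
\emph{extremal integral} of $f\in\USC$ is
\begin{equation}
  \label{eq:ext}
  \int^e fd\phi=\sup_{x\in\carrier}f(x)\phi(x)
  =\sup_{t>0}t\,\phi(\{f\geq t\}),
\end{equation}
where $t$ may be restricted to the rationals. For a step-function it
equals $\bigvee_i u_i\phi(K_i)$. Moreover,
\begin{equation}
  \label{eq:down}
  \int^e f_nd\phi\downarrow\int^e fd\phi
  \qquad\text{if } f_n\downarrow f \text{ in } \USC.
\end{equation}
Indeed, if $t>0$ is smaller than the limit, the sets
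$\{f_n\phi\geq t\}$ are non-empty, compact and nested, and so have a
common point. In particular, $\phi(K_n)\downarrow\phi(K)$ if
$K_n\downarrow K$ in $\sK$.

A \emph{random sup-measure} $X$ is a map from a probability space to
the sup-measures such that $X(K)$ is a random variable for each
$K\in\sK$. Its law is determined by the finite-dimensional
distributions of these variables, and $X$ is \emph{integrable} if all
of them have finite means. By \eqref{eq:ext}, $\int^e fdX$ is a random
variable.

\medskip
\paragraph{\textbf{\upshape Extension from a base.}}

Fix a countable base $\sU$ of relatively compact open sets that
contains $\emptyset$ and is closed under finite unions. For each
$K\in\sK$, fix a decreasing sequence $V_n(K)\in\sU$ such that
\[
  K\subset V_n(K)\qquad\text{and}\qquad\cl{V_n(K)}\downarrow K.
\]
To obtain $V_n(K)$, cover $K$ by finitely many base sets lying both in
the previous set and in the $1/n$-neighbourhood of $K$ for a
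compatible metric. Call $z:\sU\to\R_+$ \emph{maxitive} if
$z(\emptyset)=0$ and $z(U\cup V)=z(U)\vee z(V)$ for all $U,V\in\sU$.
Such a function is monotone. The next lemma is a form of the standard
sup-derivative construction, see \cite{ver97}.

\begin{lemma}
  \label{lem:ext}
  If $z$ is maxitive, then $\phi_z(x)=\inf\{z(U):\,x\in U\in\sU\}$
  defines a sup-measure, and $z(V_n(K))\downarrow\phi_z(K)$ for all
  $K\in\sK$. In particular, $\phi_z(K)$ is measurable in $z$.
\end{lemma}
\begin{proof}
  The set $\{\phi_z<t\}$ is the union of all $U\in\sU$ with $z(U)<t$,
  hence open. Clearly, $z(V_n(K))$ decreases and is at least
  $\phi_z(K)$. If $t>\phi_z(K)$, then finitely many sets $U$ with
  $z(U)<t$ cover $K$, and their union $W$ satisfies $z(W)<t$. The
  compact sets $\cl{V_n(K)}\setminus W$ decrease to $\emptyset$, so
  $V_n(K)\subset W$ and $z(V_n(K))<t$ for large $n$.
\end{proof}

\paragraph{\textbf{\upshape Max-stability.}}

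A random variable $\zeta\geq0$ is \emph{(unit) Fr\'echet} with scale
$\sigma(\zeta)=a\in\R_+$ if $\Prob{\zeta\leq t}=e^{-a/t}$ for $t>0$.
The case $a=0$ means that $\zeta=0$ a.s. Two properties are immediate.
\begin{enumerate}[(F1)]
\item A monotone limit of Fr\'echet variables with bounded scales is
  Fr\'echet, and its scale is the limit of the scales.
\item We have $t\,\Prob{\zeta>t}\to\sigma(\zeta)$ as $t\to\infty$.
  Hence $\E\zeta^p<\infty$ for $0<p<1$.
\end{enumerate}
A random sup-measure $X$ is \emph{max-stable} if
$\bigvee_{i=1}^m u_iX(K_i)$ is Fr\'echet for all $m\geq1$, $u_i\geq0$
and $K_i\in\sK$. Its \emph{extremal coefficient functional} and
\emph{tail dependence functional} are
\[
  \theta(K)=\sigma(X(K))\qquad\text{and}\qquad
  \ell(f)=\sigma\Big(\int^e fdX\Big).
\]
For the moment $\ell$ is defined on step-functions only. These values
determine the law of $X$, because
\begin{equation}
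  \label{eq:fdd}
  \Prob{X(K_1)\leq t_1,\dots,X(K_m)\leq t_m}
  =\exp\Big\{-\ell\Big(\bigvee_{i=1}^m t_i^{-1}\ind_{K_i}\Big)\Big\},
  \qquad t_1,\dots,t_m>0.
\end{equation}

\section{Series representation}
\label{sec:series}

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of
unit intensity on $\R_+$.

\begin{theorem}[{\cite[Th.~4.1]{ms16}}]
  \label{thr:main}
  A random sup-measure $X$ is max-stable if and only if
  \begin{equation}
    \label{eq:lepage}
    X\eqd\bigvee_{i\geq1}\Gamma_i^{-1}Y_i
  \end{equation}
  for i.i.d.\ copies $Y_i$ of an integrable random sup-measure $Y$
  that are independent of $\{\Gamma_i\}$. In this case $\int^e fdX$ is
  Fr\'echet for every $f\in\USC$, with scale
  \begin{equation}
    \label{eq:ell}
    \ell(f)=\E\int^e fdY.
  \end{equation}
  Furthermore, $X$ is a.s.\ non-trivial if and only if $Y$ can be
  chosen a.s.\ non-trivial.
\end{theorem}

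\begin{proof}
  \textsl{Sufficiency.} Let $Y$ be integrable, $f\in\USC$ and $t>0$.
  The number of indices $i$ with $\Gamma_i^{-1}\int^e fdY_i>t$ is
  Poisson with mean
  \[
    \int_0^\infty\Prob{\int^e fdY>ts}ds=\frac1t\,\E\int^e fdY<\infty.
  \]
  Taking $f=\ind_{\cl U}$, $U\in\sU$, and $t=1/n$, $n\geq1$, shows
  that the partial maxima in \eqref{eq:lepage} a.s.\ converge locally
  uniformly. Their limit is thus finite and upper semicontinuous. The
  extremal integral of $f$ with respect to this limit is at most $t$
  exactly when the Poisson number above vanishes. This gives
  max-stability and \eqref{eq:ell}. If $Y$ is a.s.\ non-trivial, so is
  the series.

  \smallskip
  \textsl{Necessity.} Let $X$ be max-stable, and define a random
  maxitive function by $\xi(U)=X(\cl U)$, $U\in\sU$.

  \smallskip
  \emph{Step 1: normalisation.} Choose $b_U>0$ with
  $\sum_{U\in\sU}b_U\theta(\cl U)<\infty$, and put
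  \[
    r(z)=\sup_{U\in\sU}b_Uz(U),\qquad R=r(\xi).
  \]
  Finite maxima of the variables $b_U\xi(U)$ are Fr\'echet. By (F2)
  and the union bound, their scales are at most
  $\sum_U b_U\theta(\cl U)$, so $R$ is Fr\'echet by (F1). If
  $\sigma(R)=0$, then $X=0$ a.s., and we take $Y=0$. Otherwise,
  multiply the weights by a constant so that $\sigma(R)=1$. Then
  $\xi/R$ a.s.\ belongs to
  \[
    Q=\{z:\; z\text{ is maxitive and } r(z)\leq1\}.
  \]
  Being closed in the countable product $\prod_U[0,b_U^{-1}]$, the set
  $Q$ is compact and metrisable.

  \smallskip
  \emph{Step 2: change of measure.} For $0<p<1$, define a probability
  measure on $Q$ by
  \[
    \pi_p(A)=\frac{\E[R^p\,\ind_A(\xi/R)]}{\E R^p}.
  \]
  Consider any function $g(z)=\bigvee_{i=1}^m u_iz(U_i)$ with
  $u_i\geq0$ and $U_i\in\sU$. The Fr\'echet variable
  $g(\xi)=R\,g(\xi/R)$ has the same law as $\sigma(g(\xi))R$.
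  Therefore,
  \begin{equation}
    \label{eq:key}
    \int_Q g^p\,d\pi_p=\frac{\E[g(\xi)^p]}{\E R^p}=\sigma(g(\xi))^p.
  \end{equation}
  Choose $p_k\uparrow1$ such that $\pi_{p_k}$ converges weakly, and
  let $Z\in Q$ have the limit law. Each $g$ is bounded and continuous
  on $Q$, and $g^p\to g$ uniformly on $Q$ as $p\uparrow1$. Hence, for
  all such $g$,
  \begin{equation}
    \label{eq:Z}
    \E g(Z)=\sigma(g(\xi)).
  \end{equation}

  \smallskip
  \emph{Step 3: extension.} Let $Y=\phi_Z$. Given a step-function
  $f=\bigvee_i u_i\ind_{K_i}$, put
  $g_n(z)=\bigvee_i u_iz(V_n(K_i))$. By Lemma~\ref{lem:ext} and by
  \eqref{eq:down}, respectively,
  \[
    g_n(Z)\downarrow\int^e fdY\qquad\text{and}\qquad
    g_n(\xi)\downarrow\int^e fdX.
  \]
  Bounded convergence and (F1) turn \eqref{eq:Z} into
  $\E\int^e fdY=\ell(f)$. In particular, $Y$ is integrable. By the
  sufficiency part and \eqref{eq:fdd}, the series built from $Y$ has
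  the law of $X$.

  Finally, apply \eqref{eq:Z} to finite maxima increasing to $r$. This
  gives $\E r(Z)=\sigma(R)=1$, and since $r(Z)\leq1$, we have $r(Z)=1$
  a.s. As $Y(\cl U)=\lim_n Z(V_n(\cl U))\geq Z(U)$ for all $U\in\sU$,
  the sup-measure $Y$ is a.s.\ non-trivial.
\end{proof}

\begin{remark}
  The variables $Y(\cl U)\geq Z(U)$ have the same mean
  $\theta(\cl U)$, so they agree a.s. The construction therefore also
  yields the normalisation $\sup_U b_UY(\cl U)=1$ considered in
  \cite[Rem.~4.3]{ms16}.
\end{remark}

\begin{remark}
  The non-triviality assertion appears in \cite{ms16} without the
  words ``can be chosen''. It holds in that form for the $Y$
  constructed there and here. It cannot hold for every $Y$ satisfying
  \eqref{eq:lepage}: multiplying $Y$ by an independent variable that
  equals $0$ or $2$ with equal probabilities leaves \eqref{eq:ell}
  unchanged.
\end{remark}

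\section{Choquet random sup-measures}
\label{sec:crsm}

\paragraph{\textbf{\upshape Comonotonic additivity.}}

Functions $f$ and $h$ are \emph{comonotonic} if there are no $x,y$
with $f(x)>f(y)$ and $h(x)<h(y)$. A max-stable $X$ is a \emph{Choquet
  random sup-measure} (CRSM) if $\ell(f+h)=\ell(f)+\ell(h)$ for all
comonotonic $f,h\in\USC$. The \emph{Choquet integral} with respect to
a monotone set-function $\theta$ is
$\int fd\theta=\int_0^\infty\theta(\{f\geq t\})dt$. The next result
contains \cite[Ths.~3.7 and~4.6]{ms16}.

\begin{theorem}
  \label{thr:crsm}
  Let $X$ and $Y$ be as in \eqref{eq:lepage}. Then
  $\ell(f)\leq\int fd\theta$ for all $f\in\USC$, and the following
  statements are equivalent.
  \begin{enumerate}[(i)]
  \item $X$ is a CRSM.
  \item $\ell(f)=\int fd\theta$ for all $f\in\USC$.
  \item $\ell(\ind_K+\ind_L)=\theta(K)+\theta(L)$ for all compact
    sets $K\subset L$.
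  \item Almost surely, $Y(x)=\tau\ind_\Xi(x)$, $x\in\carrier$, for a
    random $\tau\geq0$ and a random closed set~$\Xi$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Since $tY(\{f\geq t\})\leq\int_0^tY(\{f\geq s\})ds$, we have
  $\int^e fdY\leq\int fdY$. Taking expectations and using
  $\theta(K)=\E Y(K)$ gives the inequality.

  Under (iv), both integrals with respect to $Y$ equal
  $\tau\sup_\Xi f$, whence (ii). Comonotonic functions satisfy
  $f(x)+h(y)\leq(f+h)(x)\vee(f+h)(y)$ for all $x,y$. Thus
  $\sup_\Xi(f+h)=\sup_\Xi f+\sup_\Xi h$, and (iv) also implies (i).
  Each of (i) and (ii) has (iii) as a special case.

  Assume (iii). For $K\subset L$, we have
  $\ind_K+\ind_L=2\ind_K\vee\ind_L$, and so
  \[
    0=\E\big[Y(K)+Y(L)-\max\{2Y(K),Y(L)\}\big]
    =\E\min\{Y(K),\,Y(L)-Y(K)\}.
  \]
  The minimum is non-negative. Hence, with probability one,
  $Y(\cl U)\in\{0,Y(\cl U\cup\cl V)\}$ for all $U,V\in\sU$. On this
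  event all non-zero values $Y(\cl U)$ coincide, and so equal
  $\tau=Y(\carrier)$. Then $Y(x)=\lim_nY(\cl{V_n(\{x\})})$ takes only
  the values $0$ and $\tau$. This is (iv), with $\Xi=\{Y\geq\tau\}$ if
  $\tau>0$ and $\Xi=\emptyset$ otherwise.
\end{proof}

\paragraph{\textbf{\upshape Dominance.}}

The following property is \cite[Cor.~5.4]{ms16}. Its counterpart for
processes is due to Strokorb and Schlather \cite{ss15}.

\begin{corollary}
  For each max-stable $X$ there is a CRSM with the same extremal
  coefficient functional. It is unique in law, and its tail dependence
  functional dominates that of $X$.
\end{corollary}
\begin{proof}
  Let $T$ be a standard exponential variable independent of $Y$, and
  put $Y^*(x)=e^T\ind_{Y(x)\geq T}$. Since $Y$ attains its supremum on
  non-empty compact sets,
  \[
    \E Y^*(K)=\int_0^\infty\Prob{Y(K)\geq t}dt=\theta(K),
    \qquad K\in\sK.
  \]
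  By Theorem~\ref{thr:crsm}, the series built from $Y^*$ is a CRSM,
  and every CRSM with this $\theta$ has the tail dependence functional
  $\int fd\theta\geq\ell(f)$.
\end{proof}

\section{Tail dependence functionals}
\label{sec:tdf}

For a functional $\psi$ on $\USC$, write
$\Delta_h\psi(f)=\psi(f)-\psi(f\vee h)$. The functional is
\emph{completely alternating} if
$\Delta_{f_n}\cdots\Delta_{f_1}\psi\leq0$ for all $n\geq1$ and
$f_1,\dots,f_n\in\USC$. It is \emph{completely monotone} if $\psi$ and
all these differences are non-negative. In \cite{ms16} the next result
is deduced from its finite-dimensional version. Here we combine
Lemma~\ref{lem:ext} with the standard passage to $e^{-\ell}$, which is
used for random vectors in \cite{mo08}.

\begin{theorem}[{\cite[Th.~3.3]{ms16}}]
  A functional $\ell:\USC\to\R_+$ is the tail dependence functional of
  a max-stable random sup-measure, unique in law, if and only if it is
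  positively homogeneous, completely alternating, and satisfies
  $\ell(f_n)\downarrow\ell(f)$ whenever $f_n\downarrow f$.
\end{theorem}
\begin{proof}
  \textsl{Necessity.} Use \eqref{eq:ell}, \eqref{eq:down} and the
  identity
  \[
    \Delta_{f_n}\cdots\Delta_{f_1}\ell(f)
    =-\E\Big(\min_{i\leq n}\int^e f_idY-\int^e fdY\Big)_+,
  \]
  which follows by induction on $n$.

  \smallskip
  \textsl{Sufficiency.} Fix $f_0\in\USC$. On $\{f\in\USC:f\leq f_0\}$,
  the functional $\ell(f_0)-\ell$ is completely monotone. This
  property is preserved by products, by iterating
  \[
    \Delta_h(\psi\chi)(f)
    =\chi(f)\,\Delta_h\psi(f)+\psi(f\vee h)\,\Delta_h\chi(f),
  \]
  and hence by the exponential series. As $f_0$ is arbitrary,
  $e^{-\ell}$ is completely monotone. For distinct
  $U_1,\dots,U_m\in\sU$, the function
  \[
    (t_1,\dots,t_m)\mapsto
    \exp\Big\{-\ell\Big(\bigvee_{j=1}^m t_j^{-1}\ind_{\cl{U_j}}\Big)\Big\},
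    \qquad t_1,\dots,t_m>0,
  \]
  thus has non-negative mixed increments in every subset of its
  variables. By the monotonicity and homogeneity of $\ell$, it is
  continuous and tends to $1$ as all $t_j\to\infty$. It is therefore
  the distribution function of a law on $\R_+^m$. These laws are
  consistent, since $\ell$ is continuous from above. Kolmogorov's
  extension theorem gives variables $\xi(U)$, $U\in\sU$, such that
  each $\bigvee_j u_j\xi(U_j)$ is Fr\'echet with scale
  $\ell(\bigvee_j u_j\ind_{\cl{U_j}})$.

  The variables $\xi(U\cup V)$ and $\xi(U)\vee\xi(V)$ have the same
  law as their maximum, so they agree a.s. Also $\xi(\emptyset)=0$
  a.s. Thus $\xi$ is a.s.\ maxitive, and we put $X=\phi_\xi$. For
  $f=\bigvee_i u_i\ind_{K_i}$, Lemma~\ref{lem:ext} and (F1) show that
  $\int^e fdX$ is Fr\'echet with scale
  \[
    \lim_{n\to\infty}\ell\Big(\bigvee_i u_i\ind_{\cl{V_n(K_i)}}\Big)=\ell(f).
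  \]
  Hence $X$ is max-stable. Any $f\in\USC$ vanishing outside $K\in\sK$
  is the decreasing limit of the step-functions
  $2^{-n}(\lfloor2^nf\rfloor+1)\ind_K$. By \eqref{eq:down} and (F1),
  $\int^e fdX$ then has scale $\ell(f)$. Uniqueness follows from
  \eqref{eq:fdd}.
\end{proof}

\end{document}
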